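# One-cylinder representatives of all components of strata: a short proof without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zorich gave explicit one-cylinder Jenkins–Strebel differentials in the connected components of strata of Abelian and quadratic differentials. For the exceptional strata his proof is a computer enumeration. We give a short proof that can be checked entirely by hand, and that includes the components later found by Chen and Möller. All eight irregular components are obtained by erasing letters from one symmetric pair of words.

## 1. Introduction

Strata have no marked points, and $\mathcal Q(d_1,\dots,d_m,-1^p)$, with all $d_i\ge1$, consists of quadratic differentials that are not squares. We write $\bar v$ for the reverse of a word $v$.

**Theorem.** *For every connected component $\mathcal C$ of every stratum of Abelian differentials, or of quadratic differentials with at most simple poles, the recipe in §2 gives explicit words $u,v$ that describe a one-cylinder Jenkins–Strebel differential in $\mathcal C$. Moreover:*

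1. *The cylindrical generalized permutation $\pi=\begin{pmatrix}0\;u\\ \bar v\;0\end{pmatrix}$ lies in the extended Rauzy class of $\mathcal C$.*
2. *Almost every surface in $\mathcal C$ is glued from a polygon with side pairing $\pi$.*
3. *The singularity at the left endpoint of $\pi$ can be prescribed. In the Abelian case, both endpoints can be prescribed.*

### Previous work

The components were classified by Kontsevich–Zorich [KZ] and Lanneau [L1, L2], with a correction by Chen–Möller [CM]. Apisa–Aygun [AA] recently gave a new proof. One-cylinder surfaces are dense in every stratum [KZ, L2], so the content of the theorem is its explicitness.

The theorem is due to Zorich [Z]. He contracts edges in seven infinite families of ribbon graphs, and quotes Lanneau's description of the hyperelliptic one-cylinder quadratic differentials. He handles four exceptional strata by computing extended Rauzy classes with more than 2.4 million elements in total. Chen and Möller found four more exceptional strata, and distinguished the components of all eight by an algebraic invariant. In the Abelian case, Fickenscher [F] and Jeffreys [Je] constructed representatives with further properties.

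### What is new

The main simplification is in §5, which replaces the computer enumeration by three short arguments. To my knowledge they are new.

- One diagram with an involution yields all eight irregular components.
- One remark on Weierstrass points certifies all eight regular representatives.
- The factorization $q=\omega^3/\eta$ shows that the two kinds lie in different components. We do not need to quote this from [CM] or [Z].

For the remaining strata, three families with a single zero replace Zorich's seven. One lemma excludes hyperellipticity for both Abelian and quadratic differentials. No figures or Rauzy moves are used.

Several elementary ingredients are borrowed. Splitting a zero by inserting a letter is the "simple extension" of Avila–Viana [AV] and Gutiérrez-Romo [G]. The Abelian seeds and the device of choosing distinct lengths come from [Z]. The blockwise spin computation is as in [F]. The hyperelliptic words are due to Veech and Lanneau (see [Z]).

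### The classification

We identify an Abelian differential with its square $q$. **Orders always mean orders of $q$.** Thus $\mathcal H(k_1,\dots,k_m)$ has $d_i=2k_i$ and $p=0$.

We use the following part of the classification [KZ, L1, L2, CM, MS].

**(C1)** A stratum has at most one *hyperelliptic component*. It consists of the $(X,q)$ having a holomorphic involution $\tau$, with $\tau^*q=q$ and $X/\tau$ a sphere, such that the singularities form:

- one $\tau$-orbit, in the Abelian case;
- two $\tau$-orbits, in the quadratic case, each being a pair of points of odd order or a fixed point of order $2\bmod 4$.

This includes $\mathcal Q(-1^4)$.

**(C2)** Quadratic strata of genus $g\le1$ are connected. There is no non-hyperelliptic component that is Abelian of genus 2, Abelian of genus 3 with even spin, or quadratic with $g\ge1$ and $g+p\le2$.

**(C3)** A stratum has at most one non-hyperelliptic component, with two exceptions. A stratum $\mathcal H(2l_1,\dots,2l_m)$ has at most one of each spin parity. Each of the following *exceptional strata* has at most two:
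$$\mathcal Q(9,-1),\quad \mathcal Q(6,3,-1),\quad \mathcal Q(3,3,3,-1),$$
$$\mathcal Q(12),\quad \mathcal Q(9,3),\quad \mathcal Q(6,6),\quad \mathcal Q(6,3,3),\quad \mathcal Q(3,3,3,3).$$

## 2. The construction

A *diagram* $(u\mid v)$ is a pair of nonempty cyclic words, called rows, in which every letter occurs twice in total. A letter is *common* if it occurs in both rows, and *repeated* otherwise. We require that both rows or neither contain a repeated letter.

Give the letters positive lengths so that the rows have equal total length. On a horizontal cylinder of height 1, write $u$ along the top from left to right. Write $v$ along the bottom **from right to left**, with any twist. Glue common letters by translations and repeated letters by half-turns.

Then $q=dz^2$ is a one-cylinder Jenkins–Strebel differential. It is a square exactly when no letter is repeated. The lengths and twists form a convex set, so a diagram determines a component. For example, $(e\mid e)$ is the flat torus.

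A *corner* is a gap between cyclically consecutive letters. It has angle $\pi$. The corners around a vertex are found by the following **walk**:

> From the corner just before one occurrence of a letter, go to the corner just after the other occurrence.

A vertex with $k$ corners has order $k-2$.

Below, $V,W,A_i$ are words of distinct letters in disjoint alphabets. We also use the blocks
$$H=abab,\qquad Y=yy,$$
with fresh letters in each copy. Primed letters are fresh too.

### Hyperelliptic components

For $\mathcal H^{hyp}(2g-2)$ take $(W\mid W)$ with $|W|=2g-1$. For $\mathcal H^{hyp}(g-1,g-1)$ take $(W\mid W)$ with $|W|=2g$.

In the quadratic case take $(VV\mid WW)$, with one row for each $\tau$-orbit. Use a word of length $k+2$ for a pair of points of order $k$, and a word of length $k/2+1$ for a fixed point of order $k$.

### Irregular components

The two non-hyperelliptic components of an exceptional stratum are called regular and irregular (see §5). Start from
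$$I=(W\,x\,H\,x\mid W\,x'\,H'\,x'),\qquad W=w_1w_2w_3w_4,$$
and erase letters as follows.

| Erase | Stratum | Erase | Stratum |
|---|---|---|---|
| nothing | $\mathcal Q(3,3,3,3)$ | $x,x',w_4$ | $\mathcal Q(12)$ |
| $x$ | $\mathcal Q(6,3,3)$ | $H'$ | $\mathcal Q(3,3,3,-1)$ |
| $x,x'$ | $\mathcal Q(6,6)$ | $H',x$ | $\mathcal Q(6,3,-1)$ |
| $x,w_4$ | $\mathcal Q(9,3)$ | $H',x,w_4$ | $\mathcal Q(9,-1)$ |

### All other components

First choose a *seed*.

- **Abelian.** Take $(e\,A_1\cdots A_k\mid e\,A_k\cdots A_1)$ with $\sum|A_i|=2g-2$. All $A_i$ have length 2, except that $|A_1|=4$ if even spin is wanted. By (C2), $k\ge2$.
- **Quadratic, $g=0$.** Take $(Y\mid Y^{p-2})$. Here $p\ge5$.
- **Regular, $g=4$.** Take $R=(e\,H\,f\,H'\mid e\,y\,f\,y)$.
- **All remaining quadratic cases.** Take $(e\,B_1\mid e\,B_2\cdots B_n)$, where the blocks $B_1,\dots,B_n$ are $g-1$ copies of $H$ followed by $p$ copies of $Y$. By (C2), $n\ge2$.

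We shall see that the seed has $p$ poles and one zero, of order $d=d_1+\dots+d_m$.

Now split this zero. Let $*$ be the corner at the end of the second row, and number the next corners of the walk $0,1,\dots,d$. Put $s_i=d_1+\dots+d_i$.

> For each $1\le i<m$, write the new letter $s_i$ in corner number $s_i$. Write the word $s_{m-1}\cdots s_2s_1$ in the corner $*$.

**Example.** For the regular component of $\mathcal Q(6,3,-1)$, the numbered seed is
$$(e\,{}^0a\,{}^3b\,{}^2a\,{}^1b\,{}^4\mid e\,{}^5a'\,{}^8b'\,{}^7a'\,{}^6b'\,{}^9y\,y\,{}^*).$$
The result is $(e\,a\,b\,a\,b\mid e\,a'\,b'\,a'\,6\,b'\,y\,y\,6)$.

## 3. The diagrams lie in the right strata

**Hyperelliptic diagrams.** Let $n=|W|$.

In $(W\mid W)$, each step of the walk advances one place and changes rows. For odd $n$ there is one vertex, of order $2n-2$. For even $n$ there are two, of order $n-2$, and every edge joins them. The half-turn of the cylinder that exchanges the rows respects the gluing, and exchanges the vertices when there are two. The quotient is a disc with every boundary edge folded in half, hence a sphere.

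In a row $WW$, the walk is $i\mapsto i+n+1$ on $\mathbb Z/2n$. For even $n$ there is one vertex, of order $2n-2$. For odd $n$ there are two, of order $n-2$, exchanged by $i\mapsto i+n$. Translation by half the circumference is an involution of $(VV\mid WW)$. The quotient is a cylinder with every boundary edge folded in half, again a sphere.

By (C1), this settles all hyperelliptic components.

**Lemma 1.** *Inserting new letters has the following effects.*

(a) *Inserting two copies of a word $W$ of even length $n$, in two corners or consecutively in one, neither creates nor merges vertices. Each copy raises the order of its vertex by $n$. In particular, $H$ raises the order by 4.*

(b) *Inserting $Y$ in a corner raises the order of that vertex by 1 and creates a simple pole.*

(c) *Let $c,c'$ be distinct corners at a vertex of order $d$, and suppose the walk from $c$ first reaches $c'$ after $j+1$ steps. Inserting a new letter in $c$ and $c'$ splits the vertex into two, of orders $j$ and $d-j$, joined by the new edge.*

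*Conversely, erasing a letter with distinct endpoints merges them and adds their orders.*

*Proof.* (a) From the start of one copy, the walk zigzags between the copies. Since $n$ is even, after $n$ steps it is at the end of the same copy. It then continues as before. The two zigzags visit all the new corners.

(b) The walk jumps over $yy$ in one step, and it fixes the middle corner.

(c) The new letter divides each of $c,c'$ into a left and a right half. From the right half of $c$, the walk reaches the left half of $c'$ in $j+1$ steps and then closes up. This cycle has $j+2$ corners. The other $d-j+2$ corners form a second cycle, which begins with the left half of $c$ and the right half of $c'$.

Finally, erasing a letter with distinct endpoints contracts that edge. Vertices with $k$ and $k'$ corners become one vertex with $k+k'-2$ corners. ∎

**Seeds.** The diagram $(e\mid e)$ has one vertex, of order 0. By (a) and (b), the first and fourth seeds have one zero, of order $4g-4+p$, and $p$ poles.

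The second seed comes from $(Y\mid Y)$, which has four poles, by inserting $p-3$ blocks $Y$ at one pole. It has a zero of order $p-4$ and $p$ poles.

The numbering $(e\,{}^0f\,{}^3\mid e\,{}^4y\,{}^2f\,{}^1y\,{}^*)$ exhibits a single vertex, of order 4. Hence $R$ lies in $\mathcal Q(12)$.

**Splitting.** By (c), inserting $s_1$ splits off a zero of order $d_1$. The walk at the remaining vertex visits the left half of $*$, the right half of corner $s_1$, and then corners $s_1+1,\dots,d$. So inserting $s_2$ splits off a zero of order $d_2$, and so on.

In an Abelian seed the walk alternates between the rows. Each $s_i$ is even, so corner $s_i$ is an odd number of steps from $*$. All new letters are therefore common, and the diagram stays Abelian. A quadratic seed keeps its repeated letters in both rows.

**The diagram $I$.** For $|W|=4$, the diagram $(W\mid W)$ has two vertices $z,z'$ of order 2, one at the end of each row. Insert $xx$ and $x'x'$ there, and then insert $H$ and $H'$ at the two new poles. This gives four vertices of order 3, joined by a path
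$$o\ \overset{x}{\text{———}}\ z\ \overset{w_4}{\text{———}}\ z'\ \overset{x'}{\text{———}}\ o'.$$
Erasing $x$, $w_4$ or $x'$ contracts an edge of this path. Erasing $H'$ turns $o'$ back into a pole. Both rows always keep a repeated letter. This verifies the strata in the table.

## 4. Hyperellipticity and spin

**Lemma 2.** *Suppose a diagram has no vertex of order 0, has a common letter, and does not have exactly two repeated letters. If it lies in a hyperelliptic component, then its rows are equal as cyclic words.*

*Proof.* The only constraint on lengths is that the repeated letters of the two rows have equal sums. By hypothesis, this does not force any two lengths to be equal. Choose them all different.

The involution $\tau$ preserves $q$. It therefore preserves the cylinder and, by the choice of lengths, every edge. On the cylinder it is a translation or a half-turn. A translation would fix the top occurrence of a common letter, and so would be the identity. Thus $\tau$ is a half-turn, and it carries one row to the other letter by letter. ∎

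The rows of an Abelian seed differ because $k\ge2$, and inserting new letters cannot make them equal. Our quadratic seeds of genus at least 2, their splittings, and the diagrams obtained from $I$ all have a common letter and at least three repeated letters. Their rows differ because a repeated letter occurs in only one row. **None of these diagrams lies in a hyperelliptic component.**

On a surface in $\mathcal H(2l_1,\dots,2l_m)$ there is a function $\Phi:H_1(X;\mathbb Z/2)\to\mathbb Z/2$ satisfying
$$\Phi(c+c')=\Phi(c)+\Phi(c')+c\cdot c'.$$
On a smooth simple closed curve avoiding the zeros, it equals the winding number plus 1. The spin parity is $\sum\Phi(a_i)\Phi(b_i)$ for any symplectic basis $(a_i,b_i)$ [Jo, KZ].

**Lemma 3.** *If a split Abelian seed lies in $\mathcal H(2l_1,\dots,2l_m)$, its spin is odd when $|A_1|=2$ and even when $|A_1|=4$.*

*Proof.* Cut the cylinder into a parallelogram along a segment joining the left ends of the two copies of $e$. Ignoring the new letters, the top reads $eA_1\cdots A_k$ and the bottom reads $e\bar A_1\cdots\bar A_k$, both from left to right.

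Let $\alpha$ be the core curve. For a seed letter $x$, let $\gamma_x$ be the segment joining the midpoints of its two copies. These curves are simple closed geodesics, so $\Phi=1$ on each. We have $\alpha\cdot\gamma_x=1$. Also $\gamma_x\cdot\gamma_y=1$ exactly when $x,y$ are distinct letters of the same $A_i$.

For $x\ne e$ put $c_x=\gamma_x+\gamma_e$. Then $\Phi(c_x)=0$, the class $c_x$ is orthogonal to $\alpha$ and $\gamma_e$, and $c_x\cdot c_y=\gamma_x\cdot\gamma_y$. The following $g$ pairs therefore form a symplectic basis.

- The pair $(\alpha,\gamma_e)$ contributes 1.
- A word $A_i=xy$ gives $(c_x,c_y)$, which contributes 0.
- A word $A_1=xyzw$ gives $(c_x,c_y)$ and $(c_x+c_y+c_z,\ c_x+c_y+c_w)$, which contribute 0 and 1.

Summing proves the lemma. ∎

By (C2) and (C3), the recipe is now proved outside the exceptional strata.

## 5. The exceptional strata

In an exceptional stratum $g\in\{3,4\}$ and
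$$\operatorname{div}q=3D-P,$$
where $P$ is the polar divisor, $\deg P=4-g$, and $\deg D=g$. Let $K$ be the canonical class. By Riemann–Roch, $h^0(D)=1+h^0(K-D)$.

Following [CM], call $q$ *irregular* if $h^0(D)\ge2$, that is, if some nonzero holomorphic 1-form vanishes on $D$. Otherwise call $q$ *regular*.

**Lemma 4.** *In a non-hyperelliptic component of an exceptional stratum, either all differentials are regular or all are irregular.*

*Proof.* The irregular locus is closed, by upper semicontinuity of $h^0$. We show that it is open. Let $q$ be irregular.

First, $h^0(K-D)=1$. Otherwise, since $\deg(K-D)=g-2$, we have $g=4$ and $K-D$ is the class of a fibre of a hyperelliptic map. Canonical divisors on a hyperelliptic curve are sums of fibres, so $D=F_1+F_2$ for two fibres $F_i$. Then $q$ is a product of 1-forms with divisors $3F_1$ and $3F_2$, so it is invariant under the involution. Since $q$ is not a square, $F_1\ne F_2$. By (C1), $q$ lies in a hyperelliptic component, a contradiction.

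Choose $\omega$ with $\operatorname{div}\omega=D+N$ and $N\ge0$. Then
$$\eta=\omega^3/q$$
is a holomorphic 1-form, with divisor $3N+P$.

Now vary $X$ in Teichmüller space, and vary independently the forms $\omega,\eta$, the $m$ points supporting $D$, and the two (possibly coincident) points of $N+P$. This gives
$$(3g-3)+2g+m+2$$
parameters. Require that $\omega$ vanish on $D+N$ and that $\eta$ vanish on $3N+P$. Each requirement is locally $2g-2$ holomorphic equations, even where points coincide. Also fix one nonzero period of $\omega$. At the initial point, the solution space $Z$ has dimension at least
$$(5g+m-1)-(4g-4)-1=g+m+2.$$
This equals the dimension $2g-2+(m+4-g)$ of the stratum, which is smooth over Teichmüller space [V3].

Both vanishing divisors have degree $2g-2$, so on $Z$ they are the full divisors of $\omega$ and $\eta$. Thus $\omega^3/\eta$ has divisor $3D-P$ and is irregular. Near the initial point this defines a holomorphic map from $Z$ to the stratum.

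The initial point is isolated in its fibre. Indeed, $q$ determines the normalized $\omega$, because $h^0(K-D)=1$. It then determines $\eta$, and all the points up to order. By the finite mapping theorem, the image is locally an analytic set of dimension at least $g+m+2$. So it contains a neighbourhood of $q$. ∎

The next lemma applies semicontinuity to erasing letters.

**Lemma 5.** *Let $\Delta,\Delta_0$ be non-Abelian diagrams of genus at least 2, and let $D$ be an effective divisor on the vertices of $\Delta$. Suppose one of the following holds.*

(i) *$\Delta_0$ is obtained by erasing a letter with distinct endpoints, and $D_0$ is the image of $D$.*

(ii) *$\Delta_0$ is obtained by erasing $H$ from a subword $xHx$, the vertex $o$ of $H$ has multiplicity 1 in $D$, and $D_0=D-o$.*

*If $h^0(D)\ge2$ on every surface of $\Delta$, then $h^0(D_0)\ge2$ on every surface of $\Delta_0$.*

*Proof.* Fix a surface $X_0$ of $\Delta_0$. Restore the erased letters with length $t$, and adjust one repeated letter by $O(t)$ to balance the rows. This gives surfaces $X_t$ of $\Delta$. Let $U_t$ be the $\sqrt t$-neighbourhood of the restored edges. As $t\to0$, its complement is $(1+o(1))$-bi-Lipschitz to the complement of a shrinking disc in $X_0$.

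In case (i), $U_t$ is a disc, so $(X_t,D)\to(X_0,D_0)$.

In case (ii), the sets $U_t$, rescaled by $1/t$, exhaust a fixed surface. It is a half-plane with boundary glued by $x\,abab\,x$, where $a,b$ have length 1 and the copies of $x$ are rays. This is a smooth torus $E$ punctured at a point other than $o$. So $X_t$ converges to the stable curve $X_0\cup E$, with the puncture attached to the pole of $xx$. The divisor $D$ converges to $D_0+o$, which avoids the node. Sections of $\mathcal O_E(o)$ are constants, so
$$h^0(X_0\cup E,\ D_0+o)=h^0(X_0,D_0).$$

In both cases the claim follows from upper semicontinuity of $h^0$ for line bundles on families of stable curves. ∎

### The diagrams obtained from $I$ are irregular

Give all letters of $I$ length 1. The half-turn that exchanges the rows respects the gluing. It fixes two points inside the cylinder and the midpoints of $w_1,\dots,w_4$. Since $g=4$, Riemann–Hurwitz shows that the quotient has genus at most 1.

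The divisor $D=(z+z')+(o+o')$ is pulled back from a divisor of degree 2 on this quotient. Hence $h^0(D)\ge2$.

By Lemmas 2 and 4, all surfaces of $I$ are irregular. By Lemma 5, so are those of the other seven diagrams in the table.

### The split seeds are regular

**Lemma 6.** *Let $(X,q)$ lie in $\mathcal Q(8)$ or $\mathcal Q(5,-1)$, with zero $z$. Then $h^0(2z)=1$.*

*Proof.* Otherwise $X$ is hyperelliptic and $z$ is a Weierstrass point. So some 1-form $\eta$ has divisor $(2g-2)z$. The function $q/\eta^2$ has at most one pole, counted with multiplicity, and is therefore constant. Then $q$ is a square, a contradiction. ∎

Suppose a split seed in an exceptional stratum has an irregular surface. By Lemmas 2 and 4, all its surfaces are irregular.

**Genus 3.** Erase the letters $s_i$ and the pole letter $y$. This gives $(eH\mid eH')$, which lies in $\mathcal Q(8)$. By Lemma 5, its zero $z$ satisfies $h^0(3z)\ge2$. So some holomorphic form $\omega\ne0$ vanishes on $3z$.

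The function $\omega^2/q$ is nonconstant, since $q$ is not a square. Its polar divisor is at most $2z$. This contradicts Lemma 6.

**Genus 4.** Erase the letters $s_i$. By Lemma 5, $h^0(4z)\ge2$ on every surface of $R=(eHfH'\mid eyfy)$.

Give $y$ length 4 and all other letters length 1. Translation by half the circumference is an involution $\sigma$. It exchanges $e$ with $f$ and $H$ with $H'$, and fixes only $z$ and the midpoint of $y$. Hence $X/\sigma$ has genus 2, and $q$ descends to a differential in $\mathcal Q(5,-1)$ whose zero $\bar z$ is the image of $z$.

Choose a $\sigma$-eigenform $\omega\ne0$ vanishing on $4z$. The function $\omega^2/q$ is nonconstant and $\sigma$-invariant, with polar divisor at most $4z$. It descends to a function with polar divisor at most $2\bar z$. This again contradicts Lemma 6.

Each exceptional stratum has thus received a regular and an irregular diagram, both outside the hyperelliptic component. They lie in different components by Lemma 4. By (C3), no component remains.

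## 6. Permutations and polygons

It remains to prove assertions 1–3 of the theorem, which follow as in [Z].

Cut the cylinder along a segment, labelled $0$, joining the initial corners of the two rows. This gives a parallelogram bounded by the broken lines $0\,u$ and $\bar v\,0$. Let $L$ be the circumference and $\ell_x$ the length of the letter $x$. An element of $GL^+(2,\mathbb R)$ takes the sides to
$$\zeta_0=1+iL,\qquad \zeta_x=(1-i)\ell_x.$$
One broken line now lies above the real diagonal and the other below it. So $\pi$ has a suspension in $\mathcal C$. By [V1, BL], the extended Rauzy class of $\mathcal C$ consists exactly of the permutations with a suspension in $\mathcal C$. This proves 1.

The side vectors, subject to the condition that the polygon closes, are period coordinates. Hence the surfaces glued from polygons with pairing $\pi$ include a nonempty open $GL^+(2,\mathbb R)$-invariant subset of $\mathcal C$. This subset has full measure, because the Teichmüller flow is ergodic on the unit-area locus of $\mathcal C$ [M, V1, V2]. This proves 2.

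The left endpoint of $\pi$ is the initial corner of $v$, and the right endpoint is that of $u$. Rotating the rows, or exchanging them, does not change the component. So any singularity can be placed at the left endpoint. In the Abelian case every zero has corners in both rows, so the two endpoints can be chosen independently. This proves 3 and completes the proof. ∎
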